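\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Short Proofs for Preference Evolution\\ under Partner Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Wang and Wu show that, when agents choose their partners, both morally constrained selfish preferences and parochial efficient preferences are evolutionarily dominant if types are observed. If types are private, the second class remains dominant, while the first is dominated in a broad class of games. We give a simpler, self-contained proof of this theorem. One application of the minimax theorem replaces the use of a Nash equilibrium of an auxiliary game. One inequality delivers both sorting and efficiency for parochial agents. For the negative result, which has the longest original proof, a new competing type reduces the analysis of all stable outcomes to two short cases.
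\end{abstract}

\section{Introduction}

People decide with whom to interact as well as how to behave. Both decisions are guided by preferences and both affect material success, so both matter for which preferences survive. \citet{WW} study this question in a continuum population where matching is pairwise stable and partners play a correlated equilibrium.

Their main theorem compares two classes of preferences. A \emph{morally constrained selfish} agent values her own material payoff, but only when play is efficient. A \emph{parochial efficient} agent values the joint material payoff, but only when her partner shares her type. Under complete information, both classes are evolutionarily dominant. Under incomplete information, parochial efficient types are still dominant. Morally constrained selfish types are dominated whenever efficient play is unique up to roles and rewards the roles unequally. These four statements are Propositions 1, 2, 6, and 5 of \citet{WW}, respectively. This paper proves all four, the last under a weaker hypothesis on the game.

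We begin with complete information. The difficulty here is to find an efficient correlated equilibrium between two morally constrained selfish agents. The original proof restricts the action set, takes a symmetric Nash equilibrium of the restricted game, shows that it is efficient with positive probability, conditions on that event, and checks two kinds of deviations. We instead apply the minimax theorem directly to the set of symmetric efficient agreements. It suffices to consider deviation rules that use every action with positive probability. This removes the restricted game, the positivity argument, the case distinction, and the appeal to Nash's theorem.

Next, we turn to incomplete information. A one-line identity shows that a type does at least as well as its rival if matches are efficient and the side on which that type is more common is not the worse paid. We therefore examine each match from that side only. For a parochial efficient type, a single inequality then does the work of two blocking lemmas in the original.

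The largest saving is in the negative result. The competitor used by Wang and Wu accepts the worse role in efficient play if her partner is sufficiently likely to be of her own type. Their proof has to track the resulting belief threshold through a utility bound, two further claims, and a separate treatment of agents known to be of the other type. Our competitor accepts the worse role only if she is \emph{certain} that her partner is of her own type. In every match where her side has any doubt, best responses alone determine play. In the remaining matches, information is complete. No threshold has to be tracked.

\subsection{Related Literature}

The model and the theorem are due to \citet{WW}, whose proofs are the only earlier ones we know. Their work extends the analysis of preference evolution under exogenous matching in \citet{DEY} and \citet{AW}. We use none of their lemmas, but we retain several of their ideas: blocking by two agents in the same position, the bound on aggregate fitness, conditioning a product distribution on efficient play, and adding up payoffs over the two sides of a match. The stable outcome in our Lemma~\ref{lem:strict} is adapted from their Lemma~5.

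Proving the existence of correlated equilibrium by linear duality is the method of \citet{HS} and \citet{NM}, and the stationary distribution in our Lemma~\ref{lem:ce} comes from that method. \citet{SPO} adapt it to symmetric games. Our addition is that, for the preferences at hand, the argument can be run inside the set of efficient action pairs.

\section{Population, Material Game, and Outcomes}\label{sec:model}

A unit mass of agents is matched in pairs to play a symmetric game with a finite action set $A$. Playing $a$ against $b$ yields the \textbf{material payoff} $\pi(a,b)$, normalized to be strictly positive. Let
\[
m=\max_{a,b}\,[\pi(a,b)+\pi(b,a)],\qquad
\E=\{(a,b):\pi(a,b)+\pi(b,a)=m\}.
\]
An \textbf{agreement} is a distribution $\alpha\in\Delta(A^2)$ from which private recommendations to the two partners are drawn. Write $\rho(\alpha)$ for the agreement with the roles reversed, and $\pi(\alpha)=\Ex_\alpha[\pi(a,b)]$. Call $\alpha$ \textbf{symmetric} if $\rho(\alpha)=\alpha$ and \textbf{efficient} if $\alpha[\E]=1$. Thus $\pi(\alpha)+\pi(\rho(\alpha))\le m$, with equality exactly when $\alpha$ is efficient.

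An agent of \textbf{preference type} $t\in\Theta$ obtains utility $u_t(a,b,t')$ from playing $a$ against a type-$t'$ partner who plays $b$. As in \citet{WW}, $\Theta$ is taken to be rich enough to include the types constructed in the analysis.\footnote{We construct one new type. Appendix~\ref{app:theirs} shows that the negative result of Wang and Wu also follows by our method if $\Theta$ contains only their competitor.} A \textbf{population state} consists of two distinct types $\theta,\tau$ with masses $\nu_\theta=1-\varepsilon$ and $\nu_\tau=\varepsilon$, where $\varepsilon\in(0,1)$.

An \textbf{outcome} $(\Lambda,p,q,\mu,\gamma)$ has the following components.
\begin{itemize}
\item $\Lambda$ is a finite set of public \textbf{labels}. Label $\lambda$ has mass $p[\lambda]>0$ and type distribution $q_\lambda\in\Delta(\{\theta,\tau\})$. The $q_\lambda$ are distinct, and $\sum_\lambda p[\lambda]q_\lambda[t]=\nu_t$. A label is \textbf{pure} if it contains only one type.
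\item $\mu_\lambda\in\Delta(\Lambda)$ is the distribution of the partner's label. It satisfies $p[\lambda]\mu_\lambda[\lambda']=p[\lambda']\mu_{\lambda'}[\lambda]$.
\item $\gamma_{\lambda,\lambda'}$ is the distribution of agreements between labels $\lambda$ and $\lambda'$. Its image under $\rho$ is $\gamma_{\lambda',\lambda}$. Agreements carry no information about types beyond the labels.
\end{itemize}
A \textbf{match} is a triple $(\lambda,\lambda',\alpha)$ with $\mu_\lambda[\lambda']>0$ and $\alpha\in\operatorname{supp}\gamma_{\lambda,\lambda'}$. Its \textbf{reverse} $(\lambda',\lambda,\rho(\alpha))$ is also a match. The \textbf{current utility} of a label-$\lambda$ agent in this match is her expected utility when both partners follow $\alpha$ and the partner's type is drawn from $q_{\lambda'}$.

Let $\Ex$ denote expectation over the match of a randomly drawn agent. Its distribution $p[\lambda]\mu_\lambda[\lambda']\gamma_{\lambda,\lambda'}[d\alpha]$ is invariant under reversal. The average material payoff of type $t$ is
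\[
G_t=\frac{1}{\nu_t}\,\Ex\big[q_\lambda[t]\,\pi(\alpha)\big].
\]
By this invariance, $\nu_\theta G_\theta+\nu_\tau G_\tau=\frac12\Ex[\pi(\alpha)+\pi(\rho(\alpha))]\le m/2$. Consequently,
\begin{equation}\label{eq:half}
G_t\ge m/2\quad\Longrightarrow\quad G_t\ge G_{t'}\ \text{ for the other type }t'.
\end{equation}

\section{Preference Evolution with Complete Information}\label{sec:ci}

Information is \textbf{complete} when all labels are pure, so that labels can be identified with types.

\subsection{Stable Outcomes}

An agreement is a \textbf{correlated equilibrium} between two agents if following it is optimal for each when the other follows it. Optimality is relative to all rules $g:A\to A$ that replace a recommendation $a$ by the action $g(a)$.

\begin{definition}\label{def:ci}
An outcome with complete information is \textbf{stable} if:
\begin{itemize}
\item[(i)] the agreement in every match is a correlated equilibrium;
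\item[(ii)] no two agents can \textbf{block}, that is, rematch under a correlated equilibrium that gives each strictly more than her current utility.
\end{itemize}
\end{definition}

Because the population is a continuum, the two blocking agents may have the same type and be drawn from the same side of the same match $(\lambda,\lambda',\alpha)$. We then call them \textbf{twins}.

\subsection{Evolutionary Dominance}

\begin{definition}\label{def:dom}
A type $\theta$ is \textbf{evolutionarily dominant} if $G_\theta\ge G_\tau$ for every other type $\tau$, every $\varepsilon$, and every stable outcome. It is \textbf{evolutionarily dominated} if there is a type $\tau$ such that, for every $\varepsilon$, we have $G_\theta\le G_\tau$ in all stable outcomes and $G_\theta<G_\tau$ in at least one.
\end{definition}

\begin{definition}
A type $\theta$ is \textbf{morally constrained selfish} if
\[
u_\theta(a,b,t)=\pi(a,b)\cdot\one_{\{(a,b)\in\E\}},
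\]
and \textbf{parochial efficient} if
\[
u_\theta(a,b,t)=[\pi(a,b)+\pi(b,a)]\cdot\one_{\{t=\theta\}}.
\]
Positive affine transformations are allowed. They affect no comparison, so we use the displayed forms.
\end{definition}

\begin{proposition}\label{prop:mcs}
Under complete information, morally constrained selfish types are evolutionarily dominant in every material game.
\end{proposition}

Twins of such a type can secure $m/2$ each, provided that they have a symmetric efficient correlated equilibrium. The reason that one exists is that inefficient play gives them the lowest possible utility. Deviations can only gain at inefficient action pairs, so discarding those pairs cannot turn an unprofitable deviation into a profitable one.

\begin{proposition}\label{prop:pe}
Under complete information, parochial efficient types are evolutionarily dominant in every material game.
\end{proposition}

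This is a special case of Proposition~\ref{prop:peii} below and needs no separate argument.

\section{Preference Evolution with Incomplete Information}\label{sec:ii}

We now allow arbitrary labels. Each agent knows her own type and sees only the labels of others.

\subsection{Stable Outcomes with Incomplete Information}

A \textbf{proposal} consists of an agreement and two \textbf{targeted} agents. Each is specified by a label, a type present in that label, and a current match; twins are allowed. An agent whose targeted partner has type $t'$ and label $\lambda'$ considers the following \textbf{scenarios}:
\begin{itemize}
\item[(a)] Her partner has type $t'$ and follows the agreement.
\item[(b)] Her partner's type is drawn from $q_{\lambda'}$. Type $t'$ follows the agreement, and the other type uses a rule $d:A\to A$. There is one such scenario for each $d$.
\end{itemize}
With two types, these are exactly the deviation plans in Definition~9 of \citet{WW}. A proposal \textbf{blocks} if, for each targeted agent and in each of her scenarios, following the agreement is optimal and gives strictly more than her current utility.

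\begin{definition}\label{def:ii}
An outcome is \textbf{stable} if:
\begin{itemize}
\item[(i)] (Internal stability) in every match $(\lambda,\lambda',\alpha)$, following $\alpha$ is optimal for each type present in $\lambda$, given the belief $q_{\lambda'}$ and given that the partner follows;
\item[(ii)] (External stability) no proposal blocks.
\end{itemize}
\end{definition}

When the partner's label is pure, all scenarios coincide. Definition~\ref{def:ii} therefore agrees with Definition~\ref{def:ci} on outcomes with complete information.

\subsection{Evolutionary Dominance with Incomplete Information}

Definition~\ref{def:dom} now ranges over stable outcomes with arbitrary labels.

\begin{proposition}\label{prop:neg}
Suppose that $(a^*,a^\dagger)\in\E$, that $\pi(a^*,a^\dagger)\neq\pi(a^\dagger,a^*)$, and that no efficient pair other than $(a^*,a^\dagger)$ and $(a^\dagger,a^*)$ involves either action. Then, under incomplete information, morally constrained selfish types are evolutionarily dominated.
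\end{proposition}

Wang and Wu assume that $\E=\{(a^*,a^\dagger),(a^\dagger,a^*)\}$, which is a special case. Say that $a^*$ is the better paid role. Our competitor wants to play $a^*$ and, against her own type, also wants her partner to yield:
\begin{equation}\label{eq:tau}
u_\tau(a,b,t)=
\begin{cases}
\one_{\{(a,b)=(a^*,a^\dagger)\}}&\text{if }t=\tau,\\
\one_{\{a=a^*\}}&\text{if }t\ne\tau.
\end{cases}
\end{equation}
Any chance of facing a morally constrained selfish partner makes her insist on $a^*$, and that partner then yields. Two competitors who recognize each other toss a coin for the roles. The competitor thus earns at least $m/2$ on average. Moreover, morally constrained selfish agents who share a label with many competitors can be held in the worse role.

\begin{proposition}\label{prop:peii}
Under incomplete information, parochial efficient types are evolutionarily dominant in every material game.
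\end{proposition}

Parochial twins are unaffected by what the other type does. They can therefore secure $m$ times the share of their type in their own label. On the side of a match where that share is larger, the status quo meets this guarantee only if the two shares are equal and play is efficient.

\section{Concluding Remarks}

The two results under incomplete information require only best responses, pairwise comparisons, and the identity in Lemma~\ref{lem:acc}. The one substantial outside tool in the paper is the minimax theorem, used for Proposition~\ref{prop:mcs}. Something of that strength is needed for Lemma~\ref{lem:ce}. In a constant-sum game, the marginal of the agreement it provides holds every action to a payoff of at most $m/2$, which is the minimax theorem for symmetric games.

We have not revisited the other results of \citet{WW}, which concern further preference classes under complete information, polymorphic populations, and the existence of stable outcomes. None of them is used here.

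\appendix

\section{Omitted Proofs}

\subsection{Proofs for Section \ref{sec:ci}: Complete Information}

\subsubsection{Proof of Proposition \ref{prop:mcs}}

We use two standard facts. First, a bilinear function $R$ on a product of nonempty polytopes satisfies $\min_x\max_yR(x,y)=\max_y\min_xR(x,y)$ \citep{vN}. Second, every finite stochastic matrix $K$ has a stationary distribution $x=xK$, and $x$ is strictly positive if $K$ is.

Let $\theta$ be morally constrained selfish, and write $u(a,b)$ for its utility.

\begin{lemma}\label{lem:ce}
Two type-$\theta$ agents have a symmetric efficient correlated equilibrium.
\end{lemma}

\begin{proof}
Let $S$ be the polytope of symmetric efficient agreements. For a stochastic matrix $K$ on $A$, viewed as a random deviation rule, let
\[
r_K(a,b)=\sum_{a'}K(a,a')\,[u(a',b)-u(a,b)].
\]
We need one $\alpha\in S$ with $\Ex_\alpha[r_K]\le0$ for all $K$; symmetry then takes care of the second agent. By the minimax theorem, it suffices to show that $\min_{\alpha\in S}\Ex_\alpha[r_K]\le0$ for each $K$. By continuity, we may assume that $K$ is strictly positive.

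Let $x$ be a stationary distribution of $K$. Stationarity gives $\sum_a x[a]\,r_K(a,b)=0$ for every $b$, so
\[
\sum_{a,b}x[a]\,x[b]\,r_K(a,b)=0.
\]
The terms with $(a,b)\notin\E$ are nonnegative, because $u$ vanishes there and $u\ge0$ everywhere. The terms with $(a,b)\in\E$ therefore sum to at most zero. Since $x>0$, we may condition $x\otimes x$ on $\E$. This gives an $\alpha\in S$ with $\Ex_\alpha[r_K]\le0$.
\end{proof}

The agreement in Lemma~\ref{lem:ce} gives both agents utility $m/2$. In a stable outcome, every type-$\theta$ agent thus has current utility at least $m/2$, since otherwise she and a twin would block. As $\pi\ge u$, we get $G_\theta\ge m/2$, and \eqref{eq:half} completes the proof. \qed

\subsection{Proofs for Section \ref{sec:ii}: Incomplete Information}

We first record the identity shared by the two proofs. We then prove Proposition~\ref{prop:peii}, and with it Proposition~\ref{prop:pe}, before turning to Proposition~\ref{prop:neg}. Call a match $(\lambda,\lambda',\alpha)$ \textbf{$t$-leading} if $q_\lambda[t]>0$ and $q_\lambda[t]\ge q_{\lambda'}[t]$.

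\begin{lemma}\label{lem:acc}
Fix an outcome and a type $t$. Suppose that in every $t$-leading match, $\alpha$ is efficient and either $q_\lambda[t]=q_{\lambda'}[t]$ or $\pi(\alpha)\ge m/2$. Then $G_t\ge m/2$.
\end{lemma}

\begin{proof}
Write $s=q_\lambda[t]$ and $s'=q_{\lambda'}[t]$. Invariance under reversal and $\Ex[s]=\nu_t$ give
\[
2\nu_t\Big(G_t-\frac m2\Big)
=\Ex\Big[s\Big(\pi(\alpha)-\frac m2\Big)+s'\Big(\pi(\rho(\alpha))-\frac m2\Big)\Big].
\]
The integrand is the same at a match and at its reverse, so to determine its sign we may assume $s\ge s'$. If $s=0$, it vanishes. Otherwise $\alpha$ is efficient, and the integrand equals $(s-s')(\pi(\alpha)-m/2)\ge0$.
\end{proof}

\subsubsection{Proof of Propositions \ref{prop:pe} and \ref{prop:peii}}

Let $\theta$ be parochial efficient, and take a $\theta$-leading match $(\lambda,\lambda',\alpha)$ in a stable outcome. Put $s=q_\lambda[\theta]$, $s'=q_{\lambda'}[\theta]$, and $w=\pi(\alpha)+\pi(\rho(\alpha))$. A type-$\theta$ agent on the $\lambda$ side has current utility $s'w$.

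Let two such twins propose an efficient action pair. A type-$\tau$ partner gives them zero whatever is played. Hence, in every scenario, following is optimal and yields at least $sm$. Since the proposal does not block,
\[
sm\le s'w.
\]
But $s>0$, $s'\le s$, and $0<w\le m$. Therefore $s'=s$ and $w=m$. Lemma~\ref{lem:acc} and \eqref{eq:half} give $G_\theta\ge G_\tau$. Stable outcomes with complete information are among those just considered, so both propositions follow. \qed

\subsubsection{Proof of Proposition \ref{prop:neg}}

Let $\theta$ be morally constrained selfish. Name the two actions so that $\ell=\pi(a^\dagger,a^*)<m/2$, let $\tau$ be given by \eqref{eq:tau}, and fix $\varepsilon$. Let $\kappa$ be the agreement that puts probability $1/2$ on each of $(a^*,a^\dagger)$ and $(a^\dagger,a^*)$. Three facts can be read off the utility functions.
\begin{itemize}
\item[(F1)] If a type-$\tau$ agent faces type $\theta$ with positive probability, then $a^*$ is strictly dominant for her: it gives positive expected utility, and every other action gives zero.
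\item[(F2)] Against $a^*$, a type-$\theta$ agent gets $\ell$ from $a^\dagger$ and zero from every other action. Against a type-$\tau$ partner playing $a^*$, a type-$\tau$ agent gets zero from every action.
\item[(F3)] The agreement $\kappa$ is a correlated equilibrium between two agents known to have the same type. It gives each $m/2$ if that type is $\theta$, and $1/2$ if it is $\tau$. No agreement gives them a larger sum of utilities.
\end{itemize}
The proposition follows from \eqref{eq:half} and the next two lemmas.

\begin{lemma}\label{lem:weak}
Every stable outcome satisfies $G_\tau\ge m/2$.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:acc} at a $\tau$-leading match $(\lambda,\lambda',\alpha)$.

\emph{Case 1: $\lambda'$ contains type $\theta$.} Since $\lambda$ contains type $\tau$, internal stability and (F1) require $\alpha$ always to recommend $a^*$ to the $\lambda$ side. By (F2), it then always recommends $a^\dagger$ to the $\lambda'$ side. So $\alpha$ is efficient and $\pi(\alpha)=m-\ell>m/2$.

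\emph{Case 2: $q_{\lambda'}[\tau]=1$.} Then $q_\lambda[\tau]=1$ as well. Agents on the $\lambda$ side have current utility $\alpha[a^*,a^\dagger]$. This is at least $1/2$, since otherwise twins would block with $\kappa$. The reverse match gives $\alpha[a^\dagger,a^*]\ge1/2$. So $\alpha=\kappa$, which is efficient.
\end{proof}

\begin{lemma}\label{lem:strict}
Some stable outcome satisfies $G_\theta<m/2$.
\end{lemma}

\begin{proof}
Take pure labels $\lambda_\theta,\lambda_\tau$ and a third label $\lambda_0$ with $q_{\lambda_0}[\theta]=\ell/m$. Give $\lambda_0$ a mass $c$ with $0<c<\min\{\varepsilon,1-\varepsilon\}/2$. All other agents carry the pure label of their type, so $p[\lambda_\theta]>0$ and $p[\lambda_\tau]>c$. Match all of $\lambda_0$ with a mass $c$ of $\lambda_\tau$, with the former playing $a^\dagger$ and the latter $a^*$. Everyone else is matched within her own label and plays $\kappa$. The current utilities are
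\[
\begin{array}{c|cc}
 & \text{pure label} & \text{label }\lambda_0\\ \hline
\text{type }\theta & m/2 & \ell\\
\text{type }\tau & 1/2\text{ or }1 & 0
\end{array}
\]
For type $\theta$ these are also material payoffs, so $G_\theta<m/2$. Internal stability follows from (F1)--(F3). Suppose that some proposal blocks.

First, suppose that a targeted agent has type $\tau$ and that her partner's label is not $\lambda_\tau$. By (F1) applied to a scenario (b), the proposal always recommends $a^*$ to her. By (F2), in scenario (a) her partner gets at most $\ell$ if of type $\theta$, and zero if of type $\tau$. Neither is a gain. Hence a targeted type-$\tau$ agent has a partner with label $\lambda_\tau$. Applying this to the partner shows that both carry $\lambda_\tau$.

Second, suppose that both targeted agents have type $\theta$ and that one carries $\lambda_0$. Consider the other agent's scenario (b) in which type $\tau$ always plays $a^*$. Playing $a^\dagger$ never gives her more than $\ell$. Any other action gives zero against the type-$\tau$ participants, and so at most $(\ell/m)\,m=\ell$ in expectation. She does not gain.

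Both targeted agents therefore carry the same pure label. By (F3) and the table, each already has at least half of the largest feasible sum of utilities. They cannot both gain, a contradiction.
\end{proof}

This completes the proof of all four propositions.

\subsection{A Remark on the Choice of Competitor}\label{app:theirs}

\begin{remark}
Type \eqref{eq:tau} relies on an indifference, and the first step of the blocking analysis in Lemma~\ref{lem:strict} relies on scenarios in which a nontargeted type may join without gaining. The model permits both. The competitor of Wang and Wu needs neither, and it can be handled by the same method at the cost of some arithmetic. Suppose that $\E=\{(a^*,a^\dagger),(a^\dagger,a^*)\}$ and let
\[
u_\tau(a,b,\tau)=\one_{\{(a,b)\in\E\}},\qquad u_\tau(a,b,\theta)=2\cdot\one_{\{a=a^*\}}.
\]
The estimates below are theirs.

For Lemma~\ref{lem:weak}, take a $\tau$-leading match, with type-$\theta$ shares $s\le s'$. If $s'>1/3$, then $2s'>1-s'$. So $a^*$ is strictly dominant for type $\tau$ on the first side, and Case~1 applies. If $s'\le1/3$, type-$\tau$ twins on either side can propose $\kappa$. In every scenario, following it yields $1$ and is optimal, because replacing $a^\dagger$ by $a^*$ trades at least $2/3$ for at most $2/3$. Their current utilities are thus at least $1$. On the first side, utility is $1+s'$ at $(a^*,a^\dagger)$ and at most $1-s'$ elsewhere, and its expectation is $\alpha[\E]$ if $s'=0$. Hence $\alpha[a^*,a^\dagger]\ge1/2$ if $s'>0$, and $\alpha$ is efficient if $s'=0$. Likewise, $\alpha[a^\dagger,a^*]\ge1/2$ if $s>0$, and $\alpha$ is efficient if $s=0$. So $\alpha$ is always efficient, and $\pi(\alpha)\ge m/2$ unless $s=s'=0$. Lemma~\ref{lem:acc} applies.

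For Lemma~\ref{lem:strict}, keep the same outcome. Each type-$\tau$ agent now gets her maximal utility against each type that she meets, and this is at least $1$. Internal stability therefore persists, and two type-$\tau$ agents cannot gain in scenario (a). A type-$\tau$ agent targeted together with a type-$\theta$ agent must be recommended $a^*$ in scenario (a), which leaves the latter at most $\ell$. The argument for two type-$\theta$ agents is unchanged.
\end{remark}

\end{document}
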